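\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Prob}[Th]{Problem}

\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Unimodular completions of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tournament is unimodular if its skew-adjacency matrix has determinant $1$. Belkouche, Boussa\"iri, Cha\"icha\^a and Lakhlifi asked for the least number $u^+(T)$ of vertices that must be added to a tournament $T$ to make it unimodular. We determine this number up to a logarithmic additive error. If $T$ has $n$ vertices and $\rho(T)$ is the largest corank of its skew-adjacency matrix modulo a prime, then
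$$\rho(T)\leq u^+(T)\leq \rho(T)+O(\log n).$$
We show that the maximum of $u^+$ over tournaments on $n$ vertices is $n-n^{1/2+o(1)}$, and that skew conference matrices need not attain it.

We also prove that the smallest positive probability that can occur in the optimal strategy of a tournament game on $n$ vertices is $n^{-(1/4+o(1))n}$.
\end{abstract}

\maketitle

\section{Introduction}

The skew-adjacency matrix $S(T)$ of a tournament $T$ has entry $1$ in position $(u,v)$ if $u$ beats $v$, entry $-1$ if $v$ beats $u$, and zeros on the diagonal. We write $\det T=\det S(T)$. This determinant is $0$ if the order of $T$ is odd, and it is the square of an odd integer if the order is even \cite{MB}. A tournament is \emph{unimodular} if $\det T=1$. Transitive tournaments of even order are the basic examples.

Belkouche, Boussa\"iri, Cha\"icha\^a and Lakhlifi \cite{BBCL} showed that every tournament is a subtournament of a unimodular one. Let $u^+(T)$ be the least number of new vertices needed for this, and let $u^+(n)$ be the maximum of $u^+(T)$ over tournaments on $n$ vertices. The following problems are raised in \cite{BBCL}.

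\begin{Prob}\label{prob:T}
Given a tournament $T$, what is $u^+(T)$? Can it be computed without an exhaustive search?
\end{Prob}

\begin{Prob}\label{prob:n}
How large is $u^+(n)$? Is it attained by the tournaments whose matrix is a skew conference matrix, that is, satisfies $S(T)^2=-(n-1)I$?
\end{Prob}

It is proved in \cite{BBCL} that $u^+(T)\leq n-\lfloor \log_2 n\rfloor$, and that $u^+(T)$ is at least the multiplicity of any eigenvalue of $S(T)$ that is not an algebraic unit. For a skew conference matrix this multiplicity is $n/2$. If skew conference matrices exist in all orders divisible by $4$, it follows that
$$\frac{n-3}{2}\leq u^+(n)\leq n-\lfloor\log_2 n\rfloor .$$
To our knowledge these bounds have not been improved.

Unimodular completions are also related to a question about games. In the \emph{tournament game} on $T$ two players simultaneously name a vertex, and the player whose vertex beats the other one wins a unit amount. The game on the cyclic triangle is rock--paper--scissors. Every tournament game has a unique optimal mixed strategy \cite{FR92,LLL}, and Fisher and Ryan \cite{FR95} studied the probabilities that appear in it. Let $\mu(n)$ be the smallest positive probability in the optimal strategy of any tournament game on $n$ vertices.

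\begin{Prob}\label{prob:game}
How small is $\mu(n)$?
\end{Prob}

Repeatedly replacing a vertex by a cyclic triangle shows that $\mu(n)\leq 3^{-(n-1)/2}$ for odd $n$. We know of no earlier example with a superexponentially small probability.

\subsection{Results.} The answer to Problem~\ref{prob:T} is given by the following invariant. All logarithms below are to base $2$, and $C$ denotes an absolute constant.

\begin{Def}
For a prime $p$ let $\nu_p(T)$ be the dimension of the kernel of $S(T)$ over $\F_p$. The \emph{corank} of $T$ is $\rho(T)=\max_p\nu_p(T)$.
\end{Def}

\begin{Th}\label{thm:main}
Let $T$ be a tournament on $n\geq 2$ vertices. Then
$$\rho(T)\leq u^+(T)\leq \rho(T)+C\log n.$$
\end{Th}

The corank is the number of diagonal entries different from $1$ in the Smith normal form of $S(T)$, so it can be computed in polynomial time \cite{KB}. Thus $u^+(T)$ can be found in polynomial time up to an additive error $O(\log n)$. We do not determine its exact value.

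Our second result gives the asymptotics of $u^+(n)$, together with the exponent of the second term. It assumes nothing about conference matrices.

\begin{Th}\label{thm:max}
For every $n\geq 2$ we have
$$n-C\sqrt{n}\,(\log n)^{3/2}\leq u^+(n)\leq n-\sqrt{2n}+C\log n.$$
\end{Th}

The second question of Problem~\ref{prob:n} has a negative answer.

\begin{Cor}\label{cor:conf}
Let $S(T)$ be a skew conference matrix of order $n\geq 4$, where $n-1$ is squarefree. Then $u^+(T)=\frac n2+O(\log n)$. In particular, $u^+(T)<u^+(n)$ if $n$ is large.
\end{Cor}

This applies to the Paley conference matrix of order $q+1$ for every prime $q\equiv 3\pmod 4$.

Finally, we complete a tournament of nearly maximal determinant to a unimodular one. The matrix obtained in this way is extremely ill-conditioned, and this solves Problem~\ref{prob:game} up to a subexponential factor.

\begin{Th}\label{thm:game}
For every $n\geq 2$ we have
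$$n^{-(n+3)/4}\leq \mu(n)\leq n^{-n/4}\,2^{Cn^{3/5}}.$$
For infinitely many $n$ the factor $2^{Cn^{3/5}}$ can be replaced by $2^{C\log^2 n}$.
\end{Th}

\subsection{Related methods.}
Several ingredients of the proofs have predecessors. Tournaments in which vertices are doubled are used in \cite{BBCL}. Klanderman, Montee, Piotrowski, Rice and Shader \cite{KMPRS} prescribe a determinant by adding two vertices to a transitive tournament, and Lemma~\ref{lem:two} starts from the same Schur complement formula. Chains of rows that generate exponentially growing coefficients are familiar from the study of $(0,1)$-matrices, see for instance \cite{Shah}. Following the corank modulo all primes while random rows are exposed is an idea from the theory of random integer matrices, see Nguyen and Wood \cite{NW}. Theorem~\ref{thm:game} can be viewed as a skew-symmetric counterpart of the theorem of Alon and V\~u \cite{AV} on ill-conditioned sign matrices.

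\bigskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sect:prelim} collects some facts on skew-symmetric matrices. In Section~\ref{sect:completion} we construct the completions and prove Theorem~\ref{thm:main}. Section~\ref{sect:extremal} contains the proofs of Theorem~\ref{thm:max} and Corollary~\ref{cor:conf}, and Section~\ref{sect:games} that of Theorem~\ref{thm:game}. The last section lists what remains open.

\section{Preliminaries}\label{sect:prelim}

\noindent\textbf{Notation.} We write $I$ for an identity matrix, $J$ for an all-one matrix and $\underline 1$ for an all-one vector. Skew-symmetric matrices are always assumed to have zero diagonal. If $W$ is a square matrix and $X$ is a set of indices, then $W-X$ is obtained by deleting the rows and columns in $X$. For an integer matrix $W$, its rank and the dimension of its kernel over $\F_p$ are denoted by $\rk_p W$ and $\nu_p(W)$.

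Two integer matrices $W,W'$ are \emph{congruent} if $W'=U^{\top}WU$ for an integer matrix $U$ with $\det U=\pm1$. Congruent matrices have the same determinant and the same numbers $\nu_p$. A skew-symmetric integer matrix is \emph{odd} if all of its off-diagonal entries are odd. For $\ell\geq 0$ we put
$$\Omega_\ell=\{w\in\Z : w \text{ is odd and } |w|<2^{\ell+1}\}=\Big\{\sum_{j=0}^{\ell}2^j\varepsilon_j : \varepsilon_j=\pm1\Big\}.$$
This set has $2^{\ell+1}$ elements.

\bigskip
The following facts are standard. The last two are the Pfaffian forms of Cramer's rule.

\begin{Lemma}\label{lem:facts}
Let $W$ be a skew-symmetric integer matrix of order $N$.\\
(i) Over any field the rank of $W$ is even, and $W$ has a nonsingular principal submatrix whose order is the rank.\\
(ii) The determinant of $W$ is the square of an integer.\\
(iii) If $\det W=g^2\neq0$, then the entry of $gW^{-1}$ in position $(u,v)$, $u\ne v$, is equal to $\pm\sqrt{\det(W-\{u,v\})}$.\\
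(iv) If $N$ is odd, then the kernel of $W$ contains a vector whose entry in position $v$ is $\pm\sqrt{\det(W-\{v\})}$ for every $v$.
\end{Lemma}

An odd matrix is equal to $J-I$ modulo $2$. Hence its determinant is odd if its order is even, and $\nu_2\leq 1$ in every case. By part (i), all the numbers $\nu_p(T)$ have the same parity as the order of $T$. By Hadamard's inequality, a tournament on $N$ vertices satisfies
\begin{equation}\label{eq:had}
\sqrt{\det T}\leq N^{N/4}.
\end{equation}

\begin{Lemma}\label{lem:few}
If $T$ has $N$ vertices, then $\nu_p(T)\geq 2$ for at most $N^2$ primes $p$, and all of these primes are odd.
\end{Lemma}

\begin{proof}
Let $T_0=T$ if $N$ is even, and let $T_0$ be obtained by deleting one vertex if $N$ is odd. If $\nu_p(T)\geq 2$, then $S(T_0)$ is singular over $\F_p$. So $p$ divides the odd integer $\sqrt{\det T_0}$, which has at most $\frac N4\log N$ prime factors by \eqref{eq:had}.
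\end{proof}

\begin{Lemma}\label{lem:border}
Let $S$ be a skew-symmetric integer matrix, let $x$ be an integer vector, and let
$$W=\begin{pmatrix}S&x\\-x^{\top}&0\end{pmatrix}.$$
If $x$ lies in the column space of $S$ over $\F_p$, then $\nu_p(W)=\nu_p(S)+1$. Otherwise $\nu_p(W)=\nu_p(S)-1$.
\end{Lemma}

\begin{proof}
If $x=Su$ over $\F_p$, then $u^{\top}Su=0$ shows that the last row and column can be cleared by row and column operations, so $\rk_pW=\rk_pS$. Otherwise $\rk_pS<\rk_pW\leq \rk_pS+2$, and both ranks are even.
\end{proof}

The next observation goes back to Odlyzko \cite{Od}.

\begin{Lemma}\label{lem:odl}
Let $x\in\F_p^N$ have independent coordinates, each of which takes any given value with probability at most $\theta$. Then $x$ lies in a given subspace of codimension $j$ with probability at most $\theta^j$.
\end{Lemma}

\begin{proof}
On the subspace some $j$ coordinates are functions of the other $N-j$. Condition on the latter.
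\end{proof}

\section{Completions}\label{sect:completion}

We prove Theorem~\ref{thm:main} in this section. First we show that a vertex with large odd entries can be imitated by a few ordinary vertices. Then we treat tournaments of corank at most $2$, and finally we reduce the general case to this one.

\subsection{Expanding a vertex}

\begin{Lemma}\label{lem:expand}
Let $W$ be an odd matrix indexed by $V\cup\{v\}$ such that $W_{uv}\in\Omega_\ell$ for all $u\in V$. Then there is an odd matrix $W'$, indexed by $V\cup\{v\}$ and $2\ell$ new indices, with the following properties.\\
(i) $W'$ agrees with $W$ on $V\times V$, and all of its other off-diagonal entries are $\pm1$.\\
(ii) There is a matrix $E$ with $\det E=1$ such that $W'-X$ is congruent to $(W-X)\oplus E$ for every $X\subseteq V\cup\{v\}$.
\end{Lemma}

\begin{proof}
For $u\in V$ write $W_{uv}=\sum_{j=0}^{\ell}2^j\sigma_j(u)$ with $\sigma_j(u)=\pm1$. Call the new indices $a_1,b_1,\dots,a_\ell,b_\ell$. Put $b_0=v$, $G_0=\{b_0\}$, and $G_j=\{a_j,b_j\}$ for $j\geq1$. We identify indices with standard basis vectors and write $\langle x,y\rangle=x^{\top}W'y$. The entries of $W'$ outside $V\times V$ are defined by skew-symmetry and by the rules
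\begin{align*}
\langle u,x\rangle&=\sigma_j(u) &&\text{for } u\in V,\ x\in G_j,\\
\langle a_j,b_j\rangle&=1 &&\text{for } j\geq 1,\\
\langle a_j,x\rangle=-1,\quad \langle b_j,x\rangle&=1 &&\text{for } x\in G_{j-1},\\
\langle x,y\rangle&=1 &&\text{for } x\in G_i,\ y\in G_j,\ i\geq j+2.
\end{align*}
Then (i) holds. Put $d_j=a_j-b_j$. For every index $x$ we have
\begin{equation}\label{eq:d}
\langle d_j,x\rangle=\begin{cases}1&\text{if }x\in G_j,\\-2&\text{if }x\in G_{j-1},\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\langle d_j,d_i\rangle=0$ for all $i,j$. So the Gram matrix of $d_1,\dots,d_\ell,b_1,\dots,b_\ell$ has the form
$$E=\begin{pmatrix}0&U\\-U^{\top}&*\end{pmatrix},$$
where $U$ is triangular with ones on the diagonal. Hence $\det E=1$.

Now let $v^*=\sum_{j=0}^{\ell}2^jb_j$. Then $\langle u,v^*\rangle=W_{uv}$ for $u\in V$, and \eqref{eq:d} gives $\langle d_j,v^*\rangle=0$ for all $j$. Given $X$, let $Y$ consist of the vectors in $V\setminus X$, together with $v^*$ if $v\notin X$. The Gram matrix of $Y$ is $W-X$. Moreover, $Y$ together with $d_1,\dots,d_\ell,b_1,\dots,b_\ell$ is a basis of the lattice spanned by the indices of $W'-X$.

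Every $y\in Y$ is orthogonal to all $d_j$. As $U$ is invertible over $\Z$, we can add an integer combination of the $d_j$ to $y$ so that it also becomes orthogonal to $b_1,\dots,b_\ell$. This does not change the Gram matrix of $Y$, because the $d_j$ are orthogonal to $Y$ and to each other. In the resulting basis the Gram matrix is $(W-X)\oplus E$.
\end{proof}

We say that $W'$ is obtained by \emph{expanding} $v$.

\subsection{Tournaments of corank at most two}

\begin{Lemma}\label{lem:two}
Let $T$ be a tournament of even order $N\geq 2$ with $\rho(T)\leq2$. Then $T$ is contained in a unimodular tournament $T'$ with at most $N+2+6\log N$ vertices. Moreover, $T'$ has two vertices $v,w$ such that $\det(S(T')-\{v,w\})=\det T$.
\end{Lemma}

\begin{proof}
Let $S=S(T)$, $g=\sqrt{\det S}$ and $K=gS^{-1}$. By Lemma~\ref{lem:facts}(iii), $K$ is a skew-symmetric integer matrix. We claim that no prime $p$ divides all of its entries. If $p\nmid g$, this follows from $KS=gI$. If $p\mid g$, then $\rk_pS=N-2$, and the claim follows from parts (i) and (iii) of Lemma~\ref{lem:facts}. So the Smith normal form of $K$ has an entry $1$, and there are $a,b\in\Z^N$ with $a^{\top}Kb=1$.

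The matrix $S$ is invertible modulo $2$, so the coset $a+S\Z^N$ contains a vector with odd entries. Reducing this vector modulo $2S\Z^N$, we get a vector $x\in a+S\Z^N$ with odd entries such that $S^{-1}x\in[-1,1]^N$. In particular, the entries of $x$ have absolute value at most $N-1$. Choose $y\in b+S\Z^N$ in the same way.

Since $KS=SK=gI$, we have $x^{\top}Ky\equiv a^{\top}Kb=1\pmod g$. Hence
$$z=\frac{1-x^{\top}Ky}{g}=\frac1g-x^{\top}S^{-1}y$$
is an integer, and $|z|\leq 1+N(N-1)\leq N^2$. It is odd, because $x^{\top}Ky\equiv\underline1^{\top}K\underline1=0\pmod 2$. Therefore
$$W=\begin{pmatrix}S&x&y\\-x^{\top}&0&z\\-y^{\top}&-z&0\end{pmatrix}$$
is an odd matrix. Taking the Schur complement of $S$, we obtain
$$\det W=g^2\,(z+x^{\top}S^{-1}y)^2=1.$$

Let $v$ and $w$ be the last two indices of $W$. Expand $v$ with $\ell=\lfloor 2\log N\rfloor$. After this all entries in the column of $w$ have absolute value less than $N$, so we can expand $w$ with $\ell=\lfloor\log N\rfloor$. The result is the matrix of a tournament $T'$ that contains $T$ and has at most $N+2+6\log N$ vertices. Lemma~\ref{lem:expand}(ii) with $X=\emptyset$ gives $\det T'=1$, and with $X=\{v,w\}$ it gives the last assertion.
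\end{proof}

\subsection{Lowering the corank}

Let $T$ be a tournament on $N$ vertices. An \emph{$\ell$-step} is the following random operation. Choose $x\in\Omega_\ell^N$ uniformly, border $S(T)$ by $x$ as in Lemma~\ref{lem:border}, and expand the new index. The outcome is a tournament that contains $T$ and has $2\ell+1$ more vertices. By Lemmas~\ref{lem:border} and~\ref{lem:expand}, every $\nu_p$ goes up or down by exactly one.

\begin{Lemma}\label{lem:step}
Let $p$ be an odd prime with $\nu_p(T)=j$. In an $\ell$-step, $\nu_p$ goes up with probability at most $\theta_p^{\,j}$, where $\theta_p=1/2$ if $\ell=0$, and $\theta_p=\max(2/p,\,2^{-\ell})$ if $\ell\geq1$.
\end{Lemma}

\begin{proof}
The set $\Omega_\ell$ is an arithmetic progression of difference $2$ and length $M=2^{\ell+1}$. So a residue class modulo $p$ has probability at most $\lceil M/p\rceil/M$. This is $1/2$ if $\ell=0$, and it is at most $1/p+1/M\leq\max(2/p,2/M)$ in general. The column space of $S(T)$ over $\F_p$ has codimension $j$, so Lemmas~\ref{lem:border} and~\ref{lem:odl} apply.
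\end{proof}

For the rest of this section we fix a large integer $n$ and put
$$Q=9n^2,\qquad L=\lceil\log(2Q)\rceil.$$
In the next two lemmas we assume that all the tournaments involved have at most $3n$ vertices. By Lemma~\ref{lem:few}, each of them has at most $Q$ primes with $\nu_p\geq2$. We will also use the estimate
\begin{equation}\label{eq:sum}
\sum_{p\geq3}\Big(\frac2p\Big)^3\leq 8\Big(\frac1{27}+\frac12\int_3^\infty\frac{dt}{t^3}\Big)<\frac34 .
\end{equation}

\begin{Lemma}\label{lem:one}
(i) If $\rho(T)\geq L$, then some outcome of a $0$-step has corank $\rho(T)-1$.\\
(ii) If $\rho(T)\geq3$, then some outcome of an $L$-step has corank $\rho(T)-1$.
\end{Lemma}

\begin{proof}
Let $j=\rho(T)$. By parity, every prime has $\nu_p=j$ or $\nu_p\leq j-2$. So it is enough to find an outcome in which $\nu_p$ goes down for all the primes with $\nu_p=j$. There are at most $Q$ of them. By Lemma~\ref{lem:step} the probability of failure is at most $Q2^{-L}\leq\frac12$ in case (i). In case (ii) it is at most
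$$\sum_{p\geq 3}(2/p)^3+Q2^{-3L}<\frac34+\frac18<1.\qedhere$$
\end{proof}

Applying Lemma~\ref{lem:one} alone would give the error term $O(\log^2n)$. To save a logarithm we allow the numbers $\nu_p$ to go up occasionally, and we only control them at the end of a block of steps.

\begin{Lemma}\label{lem:half}
Let $k\geq16$ and $\rho(T)\leq4k$. Then $T$ is contained in a tournament of corank at most $2k$ that has at most $30k+12L/k$ more vertices.
\end{Lemma}

\begin{proof}
Put $\ell=\lceil L/k^2\rceil+1$ and perform $6k$ consecutive $\ell$-steps. They add
$$6k(2\ell+1)\leq 30k+12L/k$$
vertices. Let $\nu_p(t)$ be the value of $\nu_p$ after $t$ steps.

Suppose that $\nu_p(6k)>2k$ for a prime $p$. Let $s$ be the first time such that $\nu_p(t)\geq k$ for all $t\in[s,6k]$. If $s>0$, then $\nu_p(s)=k$, so $\nu_p$ goes up more than $k$ times after time $s$. If $s=0$, then the total change of $\nu_p$ during the $6k$ steps is greater than $-2k$, so it goes up more than $2k$ times. In both cases $s<6k$, $\nu_p(s)\geq k$, and there are $k$ steps after time $s$ in which $\nu_p$ goes up from a value that is at least $k$.

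Fix $s$ and condition on the first $s$ steps. This determines the set of primes with $\nu_p(s)\geq k$, which consists of at most $Q$ odd primes. Take one of them, and one of the at most $2^{6k}$ sets of $k$ later steps. By Lemma~\ref{lem:step} and successive conditioning, the probability that in each of these steps $\nu_p$ goes up from a value at least $k$ is at most $\theta_p^{\,k^2}$. Summing over all choices and using \eqref{eq:sum}, we find that the final corank exceeds $2k$ with probability at most
$$6k\,2^{6k}\Big(\sum_{p\geq3}(2/p)^{k^2}+Q\,2^{-\ell k^2}\Big)\leq 6k\,2^{6k}\Big((2/3)^{k^2-3}+2^{-k^2}\Big).$$
For $k\geq16$ this is less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T$ is contained in a unimodular tournament $T'$ on $n+u$ vertices, and let $p$ be a prime. The $n$ rows of $S(T')$ indexed by the vertices of $T$ are independent over $\F_p$. They are obtained from $S(T)$ by appending $u$ columns, so $n\leq\rk_pS(T)+u$. Thus $u\geq\nu_p(T)$, which proves the lower bound.

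Since $u^+(T)\leq n$ by \cite{BBCL}, it suffices to prove the upper bound for large $n$. We add vertices in four stages.

First, we apply Lemma~\ref{lem:one}(i) as long as the corank is at least $L$. Each application adds one vertex and lowers the corank by one, so at most $\rho(T)$ vertices are added.

Second, let $k_1$ be the least power of two with $k_1\geq16$ and $4k_1\geq L$. We apply Lemma~\ref{lem:half} with $k=k_1,k_1/2,\dots,16$. After this the corank is at most $32$. The number of vertices added is at most
$$\sum_k\Big(30k+\frac{12L}{k}\Big)\leq 60k_1+\frac32L=O(\log n).$$

Third, we apply Lemma~\ref{lem:one}(ii) at most $30$ times, until the corank is at most $2$. This adds at most $30(2L+1)$ vertices. If the order is now odd, then the corank is $1$, and we add one arbitrary vertex. The order becomes even and the corank is still at most $2$.

Fourth, we apply Lemma~\ref{lem:two}, which adds $O(\log n)$ vertices and gives a unimodular tournament.

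In total at most $\rho(T)+O(\log n)$ vertices are added. As $\rho(T)\leq n$ and $n$ is large, the order never exceeds $3n$, so the use of Lemmas~\ref{lem:one} and~\ref{lem:half} is justified.
\end{proof}

\section{Tournaments of large corank}\label{sect:extremal}

By Theorem~\ref{thm:main}, estimating $u^+(n)$ amounts to finding the smallest possible rank of a tournament matrix modulo a prime.

\subsection{A lower bound for the rank}
The argument below is the usual one behind Gerzon's bound for equiangular lines and the $p$-rank bound of Blokhuis and Moorhouse \cite{BM}.

\begin{Prop}\label{prop:rklow}
For every tournament $T$ on $n$ vertices and every prime $p$ we have $\rk_pS(T)\geq\sqrt{2n-2}-1$.
\end{Prop}

\begin{proof}
Let $f_1,\dots,f_r$ be a basis of the row space of $S(T)$ over $\F_p$. The entrywise square of $S(T)$ is $J-I$, and its rows lie in the span of the entrywise products $f_if_j$. Since $\rk_p(J-I)\geq n-1$, we get $\binom{r+1}2\geq n-1$. Hence $(r+1)^2\geq2n-2$.
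\end{proof}

\subsection{A construction modulo three}
Let $R(n)$ be the minimum of $\rk_3S(T)$ over all tournaments on $n$ vertices. This is a nondecreasing function of $n$. The nonzero elements of $\F_3$ are $\pm1$, so every skew-symmetric matrix over $\F_3$ without zeros off the diagonal is the reduction of a tournament matrix.

\begin{Lemma}\label{lem:cube}
For every $m\geq 1$ we have $R(m^3)\leq5mR(m)$.
\end{Lemma}

\begin{proof}
Let $S$ be a tournament matrix indexed by $\{1,\dots,m\}$ with $\rk_3S=r=R(m)$. For $x,y\in\{1,\dots,m\}^3$ put $s_i=S_{x_iy_i}$, and let $\delta_i$ be $1$ if $x_i=y_i$ and $0$ otherwise. Define a matrix over $\F_3$ by
$$M_{xy}=(\delta_2+\delta_3)\,s_1+(\delta_1+\delta_3-1)\,s_2+\delta_1\,s_3.$$
It is skew-symmetric. Its off-diagonal entries are as follows.
$$
\begin{array}{c|ccccccc}
\{i: x_i\neq y_i\}&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\ \hline
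M_{xy}&2s_1&s_2&s_3&s_1&s_1&s_3&-s_2
\end{array}
$$
None of them is zero, so $M$ comes from a tournament on $m^3$ vertices. Up to the order of the tensor factors, the three summands of $M$ are
$$S\otimes(I\otimes J+J\otimes I),\qquad S\otimes\big(I\otimes J+J\otimes(I-J)\big),\qquad S\otimes I\otimes J.$$
Their ranks are at most $2mr$, $2mr$ and $mr$.
\end{proof}

\begin{Prop}\label{prop:rkup}
For every $n\geq2$ we have $R(n)\leq C\sqrt n\,(\log n)^{3/2}$.
\end{Prop}

\begin{proof}
Put $m=\lceil n^{1/3}\rceil$. As $n\to\infty$,
$$\frac{5m^{3/2}(\log m)^{3/2}}{\sqrt n\,(\log n)^{3/2}}\longrightarrow\frac5{3^{3/2}}<1.$$
Choose $n_0\geq3$ such that this ratio is at most $1$ for $n\geq n_0$, and choose $C$ such that the assertion holds for $2\leq n<n_0$. For $n\geq n_0$ we have $2\leq m<n$, so Lemma~\ref{lem:cube} and induction give
$$R(n)\leq R(m^3)\leq 5Cm^{3/2}(\log m)^{3/2}\leq C\sqrt n\,(\log n)^{3/2}.\qedhere$$
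\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Proposition~\ref{prop:rklow}, every tournament on $n$ vertices has corank at most $n-\sqrt{2n-2}+1$. By Proposition~\ref{prop:rkup}, some tournament on $n$ vertices has corank at least $n-C\sqrt n\,(\log n)^{3/2}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conf}]
We have $\det T=(n-1)^{n/2}$, and $p^{\nu_p(T)}$ divides $\det T$ for every prime $p$. Since $n-1$ is squarefree, $\nu_p(T)\leq n/2$. If $p\mid n-1$, then $S(T)^2=0$ over $\F_p$, so $\nu_p(T)\geq n/2$. Thus $\rho(T)=n/2$, and the assertions follow from Theorems~\ref{thm:main} and~\ref{thm:max}.
\end{proof}

\section{Tournament games}\label{sect:games}

To prove Theorem~\ref{thm:game} we need a tournament that has corank at most $2$ and a determinant close to the bound \eqref{eq:had}. Paley tournaments have large determinantal minors, but their corank is large too. Reversing a single Hamiltonian cycle removes this defect.

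\begin{Lemma}\label{lem:paley}
Let $q\geq67$ be a prime with $q\equiv3\pmod4$. There is a tournament $T$ on $q-1$ vertices with $\rho(T)\leq2$ and $\sqrt{\det T}\geq e^{-6}q^{(q-3)/4}$.
\end{Lemma}

\begin{proof}
Let $\chi$ be the Legendre symbol modulo $q$, and let $A=(\chi(k-j))_{j,k\in\Z_q}$ be the matrix of the Paley tournament. Then $A^2=J-qI$. Let $P$ be the cyclic shift, with $P_{j,j+1}=1$, and put
$$D=P-P^{-1},\qquad B=A-2D.$$
So $B$ is the matrix of the tournament obtained by reversing all the arcs $(j,j+1)$. Let $T$ be this tournament with one vertex deleted. Since $B\underline1=0$, the matrix $B$ is congruent to $S(T)\oplus(0)$.

We first bound the corank. We know that $\nu_2(T)=0$. Let $p$ be an odd prime, and let $x$ be a vector over $\F_p$ with $Bx=0$ and $\underline1^{\top}x=0$. Then $Ax=2Dx$. The circulant matrices $A$ and $D$ commute, so $-qx=A^2x=4D^2x$. In coordinates this reads
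$$4x_{j+2}+(q-8)x_j+4x_{j-2}=0\qquad(j\in\Z_q).$$
As $2$ generates $\Z_q$, the vector $x$ is determined by $x_0$ and $x_2$. Hence $\nu_p(B)\leq3$ and $\nu_p(T)\leq2$.

Next we estimate the determinant. Put $\alpha_k=2\pi k/q$. By the evaluation of the quadratic Gauss sum, the eigenvalues of $B$ are $0$ and the numbers
$$i\big(\chi(k)\sqrt q-4\sin\alpha_k\big)=i\chi(k)\sqrt q\,(1-t_k),\qquad t_k=\frac{4\chi(k)\sin\alpha_k}{\sqrt q},$$
for $1\leq k\leq q-1$. We have $|t_k|\leq1/2$ and $\sum_kt_k^2=8$, and the Gauss sum gives $\sum_kt_k=4$. The product of these $q-1$ eigenvalues is the sum of the principal minors of $B$ of order $q-1$. Each of these minors equals $\det T$, because $B$ is circulant. Using $1-t\geq e^{-t-t^2}$ for $|t|\leq1/2$, we conclude that
$$q\det T=q^{(q-1)/2}\prod_{k=1}^{q-1}(1-t_k)\geq e^{-12}q^{(q-1)/2}.\qedhere$$
\end{proof}

We also use the following consequence of a theorem of Baker, Harman and Pintz \cite{BHP} on primes in short intervals and arithmetic progressions.

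\begin{Th}[\cite{BHP}]\label{thm:primes}
For every sufficiently large $x$ the interval $[x-x^{0.59},x]$ contains a prime $q\equiv3\pmod4$.
\end{Th}

Recall that a probability vector $f$ is an optimal strategy of the game on $T$ if and only if no entry of $S(T)f$ is positive.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Let $f$ be the optimal strategy for a tournament $T$ on $n$ vertices, and let $T_0$ be the subtournament on the support of $f$. Say $T_0$ has $k$ vertices. Since $f^{\top}S(T)f=0$, the restriction of $f$ to its support lies in the kernel of $S(T_0)$. Hence $k$ is odd and this kernel is one-dimensional. By Lemma~\ref{lem:facts}(iv) and \eqref{eq:had}, it is spanned by a vector of odd integers of absolute value at most $k^{(k-1)/4}$. So each positive entry of $f$ is at least $k^{-(k+3)/4}\geq n^{-(n+3)/4}$.

For the upper bound let $q\geq67$ be a prime such that $q\equiv3\pmod4$ and
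\begin{equation}\label{eq:q}
q+2+6\log q\leq n.
\end{equation}
Let $T$ be the tournament of Lemma~\ref{lem:paley}, and put $g=\sqrt{\det T}$. Lemma~\ref{lem:two} gives a unimodular tournament $T'$ with at most $n-1$ vertices, and two vertices $v,w$ of it. Write $S=S(T')$. By Lemma~\ref{lem:facts}(iii), all off-diagonal entries of $S^{-1}$ are odd integers, and the entry in position $(v,w)$ is $\pm g$.

Choose a vector $\varepsilon$ with entries $\pm1$ that agrees in sign with the nonzero entries of row $v$ of $S^{-1}$. Then $(S^{-1}\varepsilon)_v\geq g$. Every entry of $S^{-1}\varepsilon$ is a sum of an odd number of odd integers, so it is nonzero. Now put
$$\widetilde S=\begin{pmatrix}S&\varepsilon\\-\varepsilon^{\top}&0\end{pmatrix},\qquad \kappa=\begin{pmatrix}-S^{-1}\varepsilon\\1\end{pmatrix}.$$
Then $\widetilde S\kappa=0$, since $\varepsilon^{\top}S^{-1}\varepsilon=0$. Let $\Sigma$ be the diagonal matrix formed by the signs of the entries of $\kappa$. Then $\Sigma\widetilde S\Sigma$ is the matrix of a tournament, and the positive vector $\Sigma\kappa$ lies in its kernel. The optimal strategy of this tournament is therefore proportional to $\Sigma\kappa$, and it gives the last vertex a positive probability that is at most $1/g$.

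Adding a vertex that is beaten by all other vertices does not change the optimal strategy. So we may assume that there are exactly $n$ vertices, and we obtain
$$\mu(n)\leq e^6q^{-(q-3)/4}=n^{-n/4}\,2^{O((n-q)\log n)}.$$
For large $n$, Theorem~\ref{thm:primes} with $x=n-2-6\log n$ provides a prime that satisfies \eqref{eq:q} and $n-q=O(n^{0.59})$. This proves the general bound, as small $n$ can be absorbed into the constant. If we start from $q$ and take $n=q+2+\lceil6\log q\rceil$, then $n-q=O(\log n)$, which proves the last assertion.
\end{proof}

\section{Concluding remarks and questions}

We have not shown that the logarithmic term in Theorem~\ref{thm:main} is necessary, but we expect that it is. A typical tournament should have $\sqrt{\det T}=n^{(1/4+o(1))n}$, while $u$ new vertices can be attached in only $2^{un+\binom u2}$ ways. If the resulting determinants behave like random numbers, the value $1$ cannot be reached before $u$ has order $\log n$. This heuristic suggests the following.

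\begin{Conj}
There is a constant $c>0$ such that almost all tournaments on $n$ vertices satisfy $u^+(T)\geq\rho(T)+c\log n$.
\end{Conj}

The authors of \cite{BBCL} suspect that there is no polynomial time algorithm for the exact value of $u^+(T)$. Theorem~\ref{thm:main} confines any such difficulty to an interval of logarithmic length. For a tournament of odd order, deciding whether $u^+(T)=1$ is a partition problem for the entries of the vector in Lemma~\ref{lem:facts}(iv).

\begin{Prob}
Is it NP-hard to decide whether $u^+(T)=1$?
\end{Prob}

The two bounds for $n-u^+(n)$ in Theorem~\ref{thm:max} differ by a factor of order $(\log n)^{3/2}$. By Theorem~\ref{thm:main}, removing this factor from the construction is equivalent to answering the following question affirmatively.

\begin{Prob}
Is there, for every $n$, a tournament on $n$ vertices whose skew-adjacency matrix has rank $O(\sqrt n)$ modulo some prime?
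\end{Prob}

\end{document}
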